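\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\sech}{sech}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{The linear conductance of a superconducting quantum point contact
at arbitrary quasi-particle damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear conductance $G(\phi)$ of a superconducting quantum point
contact is reduced to the thermal average of an elementary function, for
any transmission $\alpha$, any quasi-particle damping $\eta$ and two
different electrodes. All the harmonics of this function in the phase
$\phi$ are found in closed form, and so is the corresponding kernel for
the dissipative admittance at finite frequency. For a symmetric contact
with gap $\Delta$ we derive a weak damping law whose error is of order
$\sqrt{\eta/\Delta}$ times the normal conductance, uniformly in $\alpha$
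and $\phi$. It contains an explicit crossover function joining tunnel
theory to the known $1/\eta$ bound state conductance. At low transmission
and fixed temperature, the $\cos\phi$ term is shown to change sign at
$\eta\sim\alpha^2\Delta/\ln(1/\alpha)$, far below the scale
$\alpha\Delta$ at which tunnel theory breaks down. At zero temperature,
and at any temperature for a ballistic contact, this term is negative
whatever the damping.
\end{abstract}

\maketitle

When a small voltage $V$ is applied to a Josephson weak link, the phase
difference advances at the rate $d\phi/d\tau=2eV/\hbar$ and the current
takes the form
\begin{equation}
I=I_S(\phi)+G(\phi)V,\qquad
G(\phi)=\sum_m G_m e^{im\phi}=G_0(1+\epsilon\cos\phi+\dots).
\label{def}
\end{equation}
Tunnel theory contains only the two terms displayed, and it gives
$\epsilon>0$ for identical electrodes \cite{Joseph,Barone}. Measurements
on point contacts found instead a conductance that grows with $\phi$
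\cite{Rifkin}. Levy Yeyati, Mart\'{\i}n-Rodero and Cuevas \cite{LMC}
addressed this ``$\cos\phi$ problem'' by summing the tunneling series to
all orders. For a symmetric single channel contact of transmission
$\alpha$, and for a quasi-particle damping $\eta\ll\alpha\Delta$, they
obtained
\begin{equation}
G(\phi)=\frac{2e^2}{h}\,\frac{\pi\beta}{16\eta}\,
\frac{\alpha^2\Delta^4\sin^2\phi}{\omega_S^2}\,
\sech^2\frac{\beta\omega_S}{2},
\label{lmc}
\end{equation}
where $\omega_S=\Delta\sqrt{1-\alpha\sin^2(\phi/2)}$ is the energy of the
Andreev bound state and $\beta=1/k_BT$. Eq.~(\ref{lmc}) has a negative
$\cos\phi$ term. It is, however, only the leading term for $\eta\to0$. It
vanishes at $\phi=0$ and at $T=0$, it omits the continuum, and it cannot
hold when $\omega_S$ lies within $\eta$ of the gap edge, as it does near
$\phi=0$ at every transmission.

Other limits of the problem are also understood. The ballistic and nearly
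ballistic contacts were treated in refs.~\cite{Zaitsev,AB}, and the
thermal noise associated with Eq.~(\ref{lmc}) in ref.~\cite{noise}. For
undamped electrodes, Kos, Nigg and Glazman \cite{KNG} calculated the
admittance at all frequencies. Pershoguba, Veness and Glazman \cite{PVG}
expressed the continuum conductance through the quasi-particle scattering
matrix, also for unequal gaps, and estimated the bound state contribution
separately. For finite damping there are general representations of the
response: a series over multiple Andreev reflections \cite{CML}, the
generating function of the transferred charge \cite{BN}, the kernels of
the effective action \cite{GZ}, and a trace over Green functions
\cite{VH}. The effect of damping on the supercurrent and on the heat
current has been worked out in refs.~\cite{Been,VG}. To our knowledge
these representations have not been reduced to a closed expression for
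$G(\phi)$ and its harmonics at arbitrary $\alpha$ and $\eta$, and the
passage from tunnel theory to Eq.~(\ref{lmc}) has not been obtained
analytically.

Both things are done in this letter. We first calculate $G(\phi)$ with no
restriction on the damping, the transmission or the symmetry of the
contact. We then extract a weak damping law that holds uniformly in
$\alpha$ and $\phi$. It shows that the condition $\eta\ll\alpha\Delta$ is
not enough to make $\epsilon$ negative, and it supplies the condition
that is.

We use the model of refs.~\cite{LMC,CML},
\begin{equation}
\hat H(\tau)=\hat H_L+\hat H_R+\sum_\sigma\left(t\,e^{i\phi(\tau)/2}
c^\dagger_{L\sigma}c_{R\sigma}+\mbox{h.c.}\right).
\end{equation}
In the wide band limit the retarded Nambu Green function at the contact
site of the uncoupled electrode $j=L,R$ is
\begin{equation}
\hat g^r_j(E)=-\frac{i}{W}\,(g_j+f_j\sigma_x),\qquad
g_j=\coth\chi_j,\quad f_j=\frac{1}{\sinh\chi_j},\quad
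\cosh\chi_j=\frac{E+i\eta_j}{\Delta_j},
\label{gf}
\end{equation}
with $\chi_j=u_j+iv_j$, $u_j>0$ and $0<v_j<\pi$. The damping $\eta_j>0$
\cite{Dynes} is produced by coupling each electrode to a fermionic
reservoir in equilibrium with it, so that the complete Hamiltonian is
quadratic \cite{note}. With $\lambda=t/W$, the transmission is
$\alpha=4\lambda^2/(1+\lambda^2)^2$ and the normal conductance is
$G_N=2e^2\alpha/h$. We also set $r=(1-\lambda^2)/(1+\lambda^2)$, so that
$r^2=1-\alpha$.

Let $\mathcal H(\phi)$ be the one-body Nambu Hamiltonian of the whole
system, $J=\partial_\phi\mathcal H$, and $\hat n$ the one-body density
matrix. The current is $I=(2e/\hbar)\mathrm{Tr}(J\hat n)$. The deviation
$\delta\hat n=\hat n-n_F(\mathcal H)$ from instantaneous equilibrium obeys
\[
\partial_\tau\delta\hat n=-\frac{i}{\hbar}[\mathcal H,\delta\hat n]
-\dot\phi\,\partial_\phi n_F(\mathcal H).
\]
The damping gives the response a finite memory time. To first order in
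$\dot\phi$ the Hamiltonian can therefore be frozen in this equation,
whether the phase oscillates or advances slowly. In the eigenbasis of
$\mathcal H$ one has
$(\partial_\phi n_F)_{kl}=J_{kl}[n_F(E_k)-n_F(E_l)]/(E_k-E_l)$.
For $V\propto e^{-i\omega\tau}$ this gives $I=I_S(\phi)+Y(\omega)V$, with
\[
Y(\omega)=-\frac{4e^2}{\hbar^2}\sum_{k,l}|J_{kl}|^2\,
\frac{n_F(E_k)-n_F(E_l)}{E_k-E_l}
\int_0^\infty d\tau\,e^{i(\hbar\omega-E_k+E_l)\tau/\hbar}.
\]
The real part is the usual Kubo formula (see, e.g., refs.~\cite{TB,VH}),
\begin{gather}
\re Y(\omega)=\frac{2e^2}{h}\int dE\,
\frac{n_F(E)-n_F(E+\hbar\omega)}{\hbar\omega}\,K(E,E+\hbar\omega),
\label{kubo}\\
K(E,E')=4\pi^2\,\mathrm{Tr}\,[J A(E)J A(E')],\nonumber
\end{gather}
where $A(E)=\delta(E-\mathcal H)$, and $G(\phi)=Y(0)$. Since $J$ acts only
on the two contact sites, the trace involves $4\times4$ matrices.

It is convenient to absorb the Nambu hopping matrix
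$\sigma_ze^{i\phi\sigma_z/2}$ into the basis of the right site. Denoting
by $\rho_{x,y,z}$ the Pauli matrices in left-right space, we then have
$J=-(t/2)\rho_y\sigma_z$. The full Green function on the two sites is
$-iM^{-1}/W$, where
\begin{equation}
M=\begin{pmatrix} g_L-\mathbf f_L\cdot\boldsymbol\sigma & i\lambda\\
i\lambda & g_R+\mathbf f_R\cdot\boldsymbol\sigma\end{pmatrix},\qquad
\begin{array}{l}\mathbf f_L=f_L\,(1,0,0),\\
\mathbf f_R=f_R\,(\cos\phi,-\sin\phi,0),\end{array}
\end{equation}
and $A=(M^{-1}+M^{-1\dagger})/2\pi W$. Because $g_j^2-f_j^2=1$, each
diagonal block is inverted by reversing $\mathbf f_j$. One finds
$\det M=(1+\lambda^2)^2D$, with
\begin{equation}
D=p-q\cos\phi,\qquad p=1-\frac\alpha2+\frac\alpha2\,g_Lg_R,\qquad
q=\frac\alpha2\,f_Lf_R .
\label{D}
\end{equation}
The Hermitian part of $M$ has the positive eigenvalues
$|f_j|^2\sinh u_j\,(\cosh u_j\pm\cos v_j)$, so $D$ never vanishes. Block
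inversion yields
\begin{align}
2(1+\lambda^2)D\,M^{-1}={}&g_++r g_-\rho_z
+(r\mathbf f_-+\rho_z\mathbf f_+)\cdot\boldsymbol\sigma\nonumber\\
&-i\sqrt\alpha\left[\rho_x\left(\frac{2(D-r)}{\alpha}
+\mathbf d\cdot\boldsymbol\sigma\right)
-\rho_y\sigma_z\,f_Lf_R\sin\phi\right],
\label{inv}
\end{align}
where $g_\pm=g_L\pm g_R$, $\mathbf f_\pm=\mathbf f_L\pm\mathbf f_R$ and
$\mathbf d=g_R\mathbf f_L-g_L\mathbf f_R$.

The products of Pauli matrices in Eq.~(\ref{inv}) are Hermitian and
mutually orthogonal. Each contributes to $K$ with a plus sign if it
commutes with $\rho_y\sigma_z$, and with a minus sign if it anticommutes.
Let $\{X\}$ denote the product of $\re(X/D)$ at $E$ and $\re(X/D)$ at
$E'$, a scalar product being understood for vectors. Then
\begin{equation}
K=\frac\alpha4\Big(\{g_+\}-r^2\{g_-\}+\{\mathbf f_+\}-r^2\{\mathbf f_-\}
+\alpha\{i\mathbf d\}+\alpha\sin^2\phi\,\{if_Lf_R\}\Big)-r^2\{i\}.
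\label{Kw}
\end{equation}
Eqs.~(\ref{kubo}) and (\ref{Kw}) give the dissipative admittance at any
frequency and damping.

At $E'=E$ this expression simplifies considerably. Put
$F=\partial_\phi\ln D=q\sin\phi/D$. The term containing $\sin^2\phi$ in
Eq.~(\ref{Kw}) equals $(\im F)^2$. We subtract $4(\im F)^2$ from $K$ and
apply $2(\re X)^2=|X|^2+\re X^2$ to every term, which gives
\[
K-4(\im F)^2=\frac{\tilde Z}{2|D|^2}+\re\frac{Z}{2D^2},
\]
with
\begin{align*}
Z&=\tfrac\alpha4\left(g_+^2-r^2g_-^2+\mathbf f_+^2-r^2\mathbf f_-^2
-\alpha\mathbf d^2\right)+r^2+3q^2\sin^2\phi,\\
\tilde Z&=\tfrac\alpha4\left(|g_+|^2-r^2|g_-|^2+|\mathbf f_+|^2
-r^2|\mathbf f_-|^2+\alpha|\mathbf d|^2\right)-r^2-3|q|^2\sin^2\phi .
\end{align*}
The normalization $g_j^2-f_j^2=1$ implies
\begin{align*}
g_L^2+g_R^2+f_L^2+f_R^2&=2(g_L^2g_R^2-f_L^2f_R^2),\\
\mathbf d^2&=g_L^2g_R^2+f_L^2f_R^2-1-2g_Lg_Rf_Lf_R\cos\phi .
\end{align*}
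With these identities
$Z=p^2+2pq\cos\phi-3q^2\cos^2\phi=(p+3q\cos\phi)D$, and the double pole
cancels. Hence $K=4(\im F)^2+N/|D|^2$, where
$2N=\tilde Z+\re[(p+3q\cos\phi)D^*]$. The terms quadratic in $\cos\phi$
also cancel in $N$, leaving
\begin{align}
N={}&\alpha\left(1-\frac\alpha2\right)
\left(\re g_L\,\re g_R+\re f_L\,\re f_R\cos\phi\right)\nonumber\\
&+\frac{\alpha^2}{8}\Big[\prod_j(1+|g_j|^2+|f_j|^2)-4|f_Lf_R|^2
-4\cos\phi\prod_j\im(g_jf_j^*)\Big].
\label{N}
\end{align}
For each electrode, the quantities $\re g$, $\re f$, $\im(gf^*)$ and
$1+|g|^2+|f|^2$ are equal to $|f|^2$ times $\sinh u\cosh u$,
$\sinh u\cos v$, $\sinh u\sin v$ and $2\cosh^2u$, respectively. Dividing
$N$ and $|D|^2$ by $|q|^2$ we arrive at
\begin{equation}
G(\phi)=\frac{2e^2}{h}\int dE\left(-\frac{\partial n_F}{\partial E}\right)
\left[4\left(\im\frac{\sin\phi}{C-\cos\phi}\right)^2
+\frac{N_0+N_1\cos\phi}{|C-\cos\phi|^2}\right],
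\label{main}
\end{equation}
where, with $\kappa=2/\alpha-1$,
\begin{align}
C&=\cosh\chi_L\cosh\chi_R+\kappa\sinh\chi_L\sinh\chi_R,\nonumber\\
N_0&=2\left(\kappa\sinh u_L\sinh u_R\cosh u_L\cosh u_R
+\cosh^2u_L\cosh^2u_R-1\right),\label{coef}\\
N_1&=2\sinh u_L\sinh u_R\left(\kappa\cos v_L\cos v_R
-\sin v_L\sin v_R\right).\nonumber
\end{align}

Eq.~(\ref{main}) is our central result. Within the model it is exact for
all $\alpha$, $\eta_j$, $\Delta_j$ and $T$. Its two terms are separately
non-negative, because
$\cosh^2u_L\cosh^2u_R-1\ge2\sinh u_L\sinh u_R$ ensures $N_0>|N_1|$. To
first order in $\alpha$, Eq.~(\ref{N}) reproduces tunnel theory. For
$\Delta_R\to0$ the square bracket becomes
$\alpha(1+|a|^2)(1-r^2|a|^2)/|1-r^2a^2|^2$ with $a=e^{-\chi_L}$, which is
the Blonder-Tinkham-Klapwijk conductance \cite{BTK}.

The harmonics in Eq.~(\ref{def}) follow without any further integration.
Write $C=\cosh\Omega$, with $\Omega=\Omega'+i\Omega''$ and $\Omega'>0$,
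and let $P=1/(C-\cos\phi)$, so that $F=P\sin\phi$. We have the expansions
\[
P=\sum_m\frac{e^{-|m|\Omega+im\phi}}{\sinh\Omega},\qquad
\partial_\phi F=\sum_m|m|\,e^{-|m|\Omega+im\phi},
\]
and the identities
\begin{gather*}
|F|^2=\frac{\im(P\sinh^2\Omega)}{\im C}-1,\qquad
F^2=CP-1-\partial_\phi F,\\
(N_0+N_1\cos\phi)|P|^2=-\frac{\im[(N_0+N_1C)P]}{\im C}.
\end{gather*}
Since $4(\im F)^2=2|F|^2-2\,\re F^2$, it follows that
$G_m=(2e^2/h)\int dE\,(-\partial_En_F)K_m$, with
\begin{equation}
K_m=\frac{1}{\im C}\,
\im\left[\frac{2\sinh^2\Omega-N_0-N_1C}{\sinh\Omega}\,e^{-|m|\Omega}\right]
+2\,\re\left[(|m|-\coth\Omega)\,e^{-|m|\Omega}\right].
\label{Km}
\end{equation}
At points where $\im C=0$ this is to be read by continuity. In particular,
the dc conductance $G_0$ is the thermal average of
\begin{equation}
K_0=\frac{(N_0+2\sin^2\Omega'')\cosh\Omega'+N_1\cos\Omega''}
{\sinh\Omega'\,(\sinh^2\Omega'+\sin^2\Omega'')}.
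\label{K0}
\end{equation}

We now turn to the symmetric contact of ref.~\cite{LMC}, and introduce
\begin{gather*}
x=E/\Delta,\qquad \gamma=\eta/\Delta,\qquad z=x+i\gamma,\qquad
\xi=\sinh\chi=\sqrt{z^2-1},\\
y^2=\alpha\sin^2(\phi/2),\qquad \nu=\cos\phi+y^2,\qquad Q=\xi^2+y^2,\qquad
w(x)=\frac{\beta\Delta}{4}\sech^2\frac{\beta\Delta x}{2}.
\end{gather*}
In this case $C-\cos\phi=2Q/\alpha$. Using
$\sinh^2u=\gamma^2+(\re\xi)^2$ and
$|z|^2\sinh^2u=\sinh^4u+(\re\xi)^2$, Eq.~(\ref{main}) becomes
\begin{equation}
\frac{G(\phi)}{G_N}=\int dx\,w(x)\left[
\alpha\sin^2\phi\left(\im\frac1Q\right)^2
+\frac{\gamma^2(1+y^2+|z|^2)}{|Q|^2}
+\frac{(|z|^2+\nu)(\re\xi)^2}{|Q|^2}\right].
\label{sym}
\end{equation}
Let us analyze this expression for $\gamma\to0$ at a fixed temperature
$T>0$. The constants in all the following error estimates depend only on
$\beta\Delta$, and not on $\alpha$ or $\phi$.

The first two terms are rational in $x$, with
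$|Q|^2=(x^2-\bar x^2)^2+4\gamma^2x^2$ and $\bar x^2=1-y^2+\gamma^2$. By
residues,
\begin{equation}
\int\frac{x^{2k}\,dx}{|Q|^2}=\frac{\pi\bar x^{2k-2}}{2\gamma},\qquad
\int x^{2k}\left(\im\frac1Q\right)^2dx=\frac{\pi\bar x^{2k-2}}{4\gamma}
\qquad(k=0,1).
\label{mom}
\end{equation}
The mean value of $x^2$ is thus exactly $\bar x^2$ for both weights. We
expand the remaining factors, $w$ and $(1+y^2+|z|^2)w$, in powers of
$x^2-\bar x^2$. The linear terms integrate to zero. In the first term of
Eq.~(\ref{sym}) the remainder is at most a constant times
\[
\int dx\,\frac{4\gamma^2x^2(x^2-\bar x^2)^2}{|Q|^4}
\le\int dx\,\frac{4\gamma^2x^2}{|Q|^2}=2\pi\gamma .
\]
In the second it is at most a constant times
$\gamma^2\int dx\min(1,|x^2-\bar x^2|^{-1})=O(\gamma^2)$. Together the two
terms give
$\pi w(\bar x)(\alpha\sin^2\phi+4\gamma^2)/(4\gamma\bar x^2)+O(\gamma)$.

The third term is even in $x$ and contains the gap edge singularity. For
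$x>0$ we take $\zeta=\re\xi^2/2$ as the integration variable, so that
$d\zeta=x\,dx$ and
\begin{equation}
\frac{(\re\xi)^2}{|Q|^2}=\mathcal L(\zeta,\gamma x),\qquad
\mathcal L(\zeta,\gamma)=\frac{\sqrt{\zeta^2+\gamma^2}+\zeta}
{4\left[(\zeta+y^2/2)^2+\gamma^2\right]} .
\end{equation}
Two bounds hold for every $y$. First,
$|Q|=|\xi+iy|\,|\xi-iy|\ge|\xi|\,\re\xi$, whence
$\mathcal L(\zeta,\gamma x)\le|\xi|^{-2}\le1/[2\max(|\zeta|,\gamma x)]$.
Second, $|\partial\ln\mathcal L/\partial\ln\gamma|\le2$. We compare the
integral with its value at $\gamma=0$ in three regions, separated at
$\zeta=\pm\delta$ with $\delta=\sqrt\gamma$.

For $\zeta<-\delta$ we have $(\re\xi)^2\le\gamma^2x^2/2\delta$, and by
Eq.~(\ref{mom}) this region contributes $O(\gamma/\delta)$. For
$\zeta>\delta$ we have
$\mathcal L(\zeta,\gamma x)-\mathcal L(\zeta,0)=O(\gamma^2x^2/\zeta^3)$,
while the smooth prefactor changes by $O(\gamma^2)$ and decays
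exponentially. Setting $\gamma=0$ there costs $O(\gamma^2/\delta^2)$. For
$|\zeta|<\delta$ we replace $x$ and $|z|$ by unity, both in the prefactor
and in the second argument of $\mathcal L$. By the two bounds this changes
the integrand by $O(|\zeta|+\gamma^2)\mathcal L=O(1)$, and the integral by
$O(\delta)$. The third term therefore exceeds its value at $\gamma=0$ by
\begin{equation}
2w(1)(1+\nu)\int_{-\infty}^{\infty}d\zeta\,
[\mathcal L(\zeta,\gamma)-\mathcal L(\zeta,0)]+O(\sqrt\gamma),
\label{edge}
\end{equation}
where the limits have been extended to infinity by means of the same
estimates for $|\zeta|>\delta$.

The integral in Eq.~(\ref{edge}) is elementary. Define
\begin{equation}
b=\frac{y^2}{2\gamma}=\frac{\alpha\Delta\sin^2(\phi/2)}{2\eta},\qquad
\psi=\mathrm{arccosh}(1+ib),
\end{equation}
with the principal branch. Substitute $\zeta=\gamma\sinh\theta$, so that
the poles of $\mathcal L$ lie at $\theta_0=i\pi/2-\psi$ and its complex
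conjugate, and use
$\int d\theta/(\sinh\theta-\sinh\theta_0)=(i\pi-2\theta_0)/\cosh\theta_0$.
With a large cutoff $|\zeta|<\zeta_c$ this gives
\[
2\int d\zeta\,\mathcal L(\zeta,\gamma)=\ln\frac{2\zeta_c}{\gamma}
-\frac{\pi b}{2}-\re(\psi\sinh\psi),\qquad
2\int d\zeta\,\mathcal L(\zeta,0)=\ln\frac{2\zeta_c}{y^2}-1 .
\]
The difference is
\begin{equation}
\Xi(b)=1+\ln 2b-\frac{\pi b}{2}-\re(\psi\sinh\psi),
\label{Xi}
\end{equation}
which behaves as $1+\ln2b$ for small $b$ and as $\pi/4b$ for large $b$.
Since $y^2\Xi=2\gamma b\,\Xi=O(\gamma)$, we may replace $1+\nu$ by
$1+\cos\phi$ in Eq.~(\ref{edge}). Collecting all the terms,
\begin{align}
\frac{G(\phi)}{G_N}={}&
\frac{\pi w(\bar x)}{4\gamma\bar x^2}\,(\alpha\sin^2\phi+4\gamma^2)
+2\int_1^\infty dx\,w(x)\,\frac{(x^2-1)(x^2+\nu)}{(x^2-1+y^2)^2}
\nonumber\\
&+w(1)(1+\cos\phi)\,\Xi(b)+O(\sqrt\gamma),
\label{unif}
\end{align}
uniformly for $0<\alpha\le1$ and all $\phi$.

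The first term of Eq.~(\ref{unif}) reduces to Eq.~(\ref{lmc}) as
$\gamma\to0$ at fixed $\alpha$ and $\phi$. It remains valid near
$\alpha=1$, $\phi=\pi$, where the two bound states overlap. The second
term is the conductance of the undamped continuum \cite{KNG,PVG}. Its
phase average is
$2\int_1^\infty dx\,w\,x^2[(x^2-1)(x^2-1+\alpha)]^{-1/2}$, in agreement
with Eq.~(15) of ref.~\cite{PVG}. The third term describes the merging of
the broadened bound state with the continuum. It cancels the logarithmic
divergence of the second term at $y=0$, where their sum is defined by its
limit.

At low transmission the continuum integral can be evaluated. Writing
$x^2+\nu=(x^2-1+y^2)+(1+\cos\phi)$, and using
$2\int_1^\infty dx\,(x^2-1)/(x^2-1+y^2)^2=\ln(4/y^2)-1+o(1)$, we obtain
\begin{align}
\frac{G(\phi)}{G_N}={}&\frac{\pi\alpha\sin^2\phi}{4\gamma}\,
\frac{w(\sqrt{1-y^2})}{1-y^2}+2n_F(\Delta)\nonumber\\
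&+w(1)(1+\cos\phi)\left[\ln\frac{\Lambda}{y^2}-1+\Xi(b)\right]+o(1),
\label{low}
\end{align}
where
\[
\ln\Lambda=\ln4-2\int_1^\infty\frac{1-w(x)/w(1)}{x^2-1}\,dx .
\]
The remainder vanishes uniformly in $\phi$ when $\alpha$ and $\gamma$ tend
to zero in any manner. If they do so at a fixed ratio, Eq.~(\ref{low})
takes the scaling form
\begin{equation}
\frac{G(\phi)}{G_N}=2n_F(\Delta)+w(1)(1+\cos\phi)
\left[\ln\frac{\Lambda\Delta}{\eta}+\frac{\pi b}{2}
-\re(\psi\sinh\psi)\right]+o(1).
\label{scal}
\end{equation}
For $b=0$ this is tunnel theory, with its $\ln\eta$ singularity. For
$b\to\infty$ the bracket grows as $\pi b$, which is Eq.~(\ref{lmc}). The
expansion in powers of $b$ generates the contributions of order
$\alpha^n/\eta^{n-1}$ whose divergence was pointed out in
ref.~\cite{LMC}. The only singularities of $\psi\sinh\psi$ on the
principal sheet start at $\cosh\psi=-1$, so the bracket has its nearest
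branch points at $b=\pm2i$. In the scaling limit the perturbative series
therefore converges for $\alpha\Delta\sin^2(\phi/2)<4\eta$ and diverges
when this inequality is reversed.

We can now determine the sign of the $\cos\phi$ term. The leading part of
the first term in Eq.~(\ref{low}) is proportional to $\sin^2\phi$, which
has no first harmonic. One must expand its last factor to first order in
$y^2=\alpha(1-\cos\phi)/2$, using
\[
\frac{d}{d(x^2)}\,\frac{w(x)}{x^2}\bigg|_{x=1}=-w(1)\,\Theta,\qquad
\Theta=1+\frac{\beta\Delta}{2}\tanh\frac{\beta\Delta}{2}.
\]
The square bracket in Eq.~(\ref{low}) equals $-\ln(y^2+\gamma)+O(1)$.
Projecting on $\cos\phi$ we find
\begin{equation}
\frac{\epsilon\,G_0}{w(1)\,G_N}=\ell-\frac{\pi\Theta}{32}\,
\frac{\alpha^2}{\gamma}\,[1+O(\alpha)],\qquad
\ell=\ln\frac{1}{\alpha+\gamma}+O(1).
\label{eps}
\end{equation}
When $\gamma/\alpha\to0$, the contribution of $\Xi$ to $\ell$ vanishes by
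dominated convergence. The series
$-\ln\sin^2(\phi/2)=\ln4+2\sum_{m\ge1}\cos(m\phi)/m$ then gives
$\ell=\ln(4\Lambda/\alpha)+3/2+o(1)$. The two contributions in
Eq.~(\ref{eps}) balance at
\begin{equation}
\eta_c=\frac{\pi}{32}
\left(1+\frac{\beta\Delta}{2}\tanh\frac{\beta\Delta}{2}\right)
\frac{\alpha^2\Delta}{\ln(4\Lambda/\alpha)+3/2}.
\label{etac}
\end{equation}
More precisely, given any fixed $0<s<1$ and sufficiently small $\alpha$,
one has $\epsilon<0$ for $\eta<(1-s)\eta_c$. One has $\epsilon>0$ for
$(1+s)\eta_c<\eta<\eta_0$, where $\eta_0$ is a small fraction of $\Delta$
that does not depend on $\alpha$.

There is thus a wide range,
$\alpha^2/\ln(1/\alpha)\ll\eta/\Delta\ll\alpha/\ln(1/\alpha)$, in which
Eq.~(\ref{lmc}) gives the leading conductance correctly but gives the
wrong sign for $\epsilon$. Even for $\eta\ll\eta_c$ the coefficient only
reaches $\epsilon\simeq-\alpha\Theta/4$. At fixed temperature, a low
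transmission contact therefore cannot have $\epsilon$ close to $-1$ in the
weak damping regime.

In two other cases the sign can be established for every value of the
damping. At $T=0$ only $x=0$ contributes to Eq.~(\ref{sym}). There
$\im Q=\re\xi=0$, and
\begin{equation}
G(\phi)=G_N\,\eta^2\,
\frac{\eta^2+\Delta^2+\alpha\Delta^2\sin^2(\phi/2)}
{\left[\eta^2+\Delta^2-\alpha\Delta^2\sin^2(\phi/2)\right]^2}.
\label{T0}
\end{equation}
This function increases strictly between $\phi=0$ and $\phi=\pi$, so that
$\epsilon<0$ for all $\alpha$ and $\eta$.

The second case is the ballistic contact. For identical electrodes
$D=1+y^2f^2$, and Eq.~(\ref{Kw}) reads
$K=\alpha\left[\{g\}+y^2\{igf\}+\nu\{f\}+\nu y^2\{if^2\}\right]$. At
$\alpha=1$ and $E'=E$ this is the mean, over the four angles
$\vartheta=\pm\phi/2$ and $\pi\pm\phi/2$, of the square of
\[
\re\frac{\cosh\chi+\cos\vartheta}{\sinh\chi-i\sin\vartheta}
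=\sum_k e^{-|k|u+ik(\vartheta-v)} .
\]
The coefficient of $e^{i\phi}$ is then
\begin{equation}
K_1=\frac{3-e^{-2u}}{1-e^{-2u}}\;\re e^{-2\chi}.
\end{equation}
As $x$ goes from $0$ to $\infty$, $u$ increases and $v$ decreases from
$\pi/2$ to $0$. The even function $\re e^{-2\chi}=e^{-2u}\cos2v$ therefore
changes sign once, from negative to positive. Its integral over $x$
vanishes, because $e^{-2\chi}$ is analytic in the upper half plane and
decays as $z^{-2}$. In $G_1$ it is multiplied by
$w(x)(3-e^{-2u})/(1-e^{-2u})$, which is a strictly decreasing function of
$|x|$. The negative part prevails, and $\epsilon<0$ at every temperature
and damping.

For a short contact with several independent modes, all the expressions
for $G(\phi)$ are to be summed over the transmission eigenvalues. Since
the error in Eq.~(\ref{unif}) is uniform in $\alpha$, the summed law is
again accurate to $O(\sqrt{\eta/\Delta})$ times the total normal
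conductance. This holds for any distribution of transmissions, including
that of a diffusive constriction, which has both nearly closed and nearly
open channels. Through the fluctuation-dissipation theorem,
Eqs.~(\ref{Kw}) and (\ref{main}) also give the equilibrium current noise.

To summarize, the linear conductance of a damped superconducting point
contact and all its phase harmonics have been expressed as thermal
averages of elementary functions. Tunnel theory, the $1/\eta$ bound state
conductance and the undamped continuum conductance are limits of the same
formula, and Eqs.~(\ref{unif}) and (\ref{scal}) connect them. At low
transmission the $\cos\phi$ term reverses at the damping given by
Eq.~(\ref{etac}). This prediction could be tested by measuring the low
frequency admittance of a phase-biased contact while its transmission is
varied.

\begin{thebibliography}{99}
\bibitem{Joseph} B. D. Josephson, Phys. Lett. {\bf 1}, 251 (1962).
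\bibitem{Barone} A. Barone and G. Patern\`o, {\it Physics and Applications
of the Josephson Effect} (Wiley, New York, 1982).
\bibitem{Rifkin} R. Rifkin and B. S. Deaver, Jr., Phys. Rev. B {\bf 13},
3894 (1976).
\bibitem{LMC} A. Levy Yeyati, A. Mart\'{\i}n-Rodero and J. C. Cuevas,
{\it The phase-dependent linear conductance of a superconducting quantum
point contact}, arXiv:cond-mat/9505102.
\bibitem{Zaitsev} A. V. Zaitsev, Sov. Phys. JETP {\bf 51}, 111 (1980).
\bibitem{AB} D. Averin and A. Bardas, Phys. Rev. B {\bf 53}, R1705 (1996).
\bibitem{noise} A. Mart\'{\i}n-Rodero, A. Levy Yeyati and F. J.
Garc\'{\i}a-Vidal, Phys. Rev. B {\bf 53}, R8891 (1996); D. Averin and
H. T. Imam, Phys. Rev. Lett. {\bf 76}, 3814 (1996).
\bibitem{KNG} F. Kos, S. E. Nigg and L. I. Glazman, Phys. Rev. B {\bf 87},
174521 (2013).
\bibitem{PVG} S. S. Pershoguba, T. Veness and L. I. Glazman, Phys. Rev.
Lett. {\bf 123}, 067001 (2019); arXiv:1906.01682.
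\bibitem{CML} J. C. Cuevas, A. Mart\'{\i}n-Rodero and A. Levy Yeyati,
Phys. Rev. B {\bf 54}, 7366 (1996).
\bibitem{BN} W. Belzig and Yu. V. Nazarov, Phys. Rev. Lett. {\bf 87},
197006 (2001).
\bibitem{GZ} A. V. Galaktionov and A. D. Zaikin, Phys. Rev. B {\bf 82},
184520 (2010).
\bibitem{VH} P. Virtanen and T. T. Heikkil\"a, Phys. Rev. Lett. {\bf 132},
046002 (2024).
\bibitem{Been} C. W. J. Beenakker, {\it Josephson effect in a junction
coupled to an electron reservoir}, arXiv:2404.13976.
\bibitem{VG} P. Virtanen and F. Giazotto, {\it Fluctuation of heat current
in Josephson junctions}, arXiv:1405.1362.
\bibitem{Dynes} R. C. Dynes, V. Narayanamurti and J. P. Garno, Phys. Rev.
Lett. {\bf 41}, 1509 (1978).
\bibitem{note} The algebra leading to Eqs.~(\ref{Kw})--(\ref{K0}) uses
only $g_j=\coth\chi_j$, $f_j=1/\sinh\chi_j$ and $u_j>0$. These equations
therefore also hold for energy-dependent gaps and dampings, provided that
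the self-energies of the electrodes are not modified by the contact. As in
ref.~\cite{LMC}, the phase is treated classically and the voltage is taken
to zero at fixed damping. Charging effects and parity constraints on the
bound state are outside the model.
\bibitem{TB} N. Trivedi and D. A. Browne, Phys. Rev. B {\bf 38}, 9581
(1988).
\bibitem{BTK} G. E. Blonder, M. Tinkham and T. M. Klapwijk, Phys. Rev. B
{\bf 25}, 4515 (1982).
\end{thebibliography}

\end{document}
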